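\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\begin{center}
{\large\bf Complete decomposition of two-dimensional gauge theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

This paper determines the complete decomposition of two-dimensional lattice
gauge theories with matter, for any compact Lie group $G$. If a closed normal
subgroup $K$ acts trivially on the matter, we prove that the theory is a
disjoint union of gauge theories indexed by $G$ orbits of irreducible
representations of $K$, and we compute the gauge group, theta angle, and
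counterterms of each. The subgroup need not be finite or central, and $G$ need
not be connected. We then prove the converse, which is usually assumed: when
$K$ is the full kernel of the action on the matter, the components do not
decompose further. Their projectors account for all topological point
operators, at all values of the couplings. Moreover, if the matter has finitely
many states per site, then at every nonzero temperature each component has
exactly one translation-invariant equilibrium state, and that state obeys
cluster decomposition. In three or more dimensions, the same method shows that
a trivially-acting subgroup does not lead to a decomposition.

\newpage
\tableofcontents
\newpage

\section{Introduction}

This paper addresses two questions about two-dimensional gauge theories in
which part of the gauge group acts trivially on the matter:
\begin{itemize}
\item Into which theories does such a theory decompose?
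\item Is that the whole decomposition, and does it account for the whole
failure of cluster decomposition?
\end{itemize}

For a semisimple group $G$ and a finite central subgroup $K$, Sharpe
\cite{sharpe14} conjectured an answer to the first question,
\begin{equation} \label{eq:old}
G \: = \: \sum_{\lambda \in \hat{K}} (G/K)_{\lambda},
\end{equation}
where $\lambda$ is a discrete theta angle. He checked it in pure Yang-Mills
theory, on Higgs branches, and in supersymmetric partition functions on $S^2$.
Equation~(\ref{eq:old}) is now a standard consequence of one-form symmetry, and
the summands are known as universes. Other decompositions are known for
orbifolds and for pure gauge theories, as we review below.

Our first result is a single exact formula containing those cases. For any
compact Lie group $G$ and any closed normal subgroup $K$ acting trivially on
the matter,
\begin{equation} \label{eq:schematic}
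G \: = \: \sum_{[\rho] \in \Irr(K)/G} (G_{\rho}/K)_{\theta(\rho)} ,
\end{equation}
where $G_{\rho}$ is the stabilizer of the irreducible representation $\rho$.
For finite $K$, this is the form conjectured by Hellerman, Henriques, Pantev,
Sharpe, and Ando \cite{summ}. We prove it without any finiteness assumption,
on every closed oriented surface and with arbitrary matter.

Our main results concern the second question. Exhibiting projectors shows that
a theory has {\it at least} a certain set of universes. That it has no more is
generally an assumption, as it is for example in \cite{interfaces}. Similarly,
the failure of cluster decomposition is harmless provided that each universe
obeys cluster decomposition by itself \cite{summ,ads}. We are not aware of a
proof of either property for nonabelian gauge theories with dynamical matter.
Taking $K$ to be the full kernel of the action on the matter, we prove the
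following in Hamiltonian lattice gauge theory, at arbitrary couplings.
\begin{itemize}
\item Every topological point operator is a combination of the projectors onto
the universes in~(\ref{eq:schematic}). For nondegenerate hopping terms, so is
every bounded local operator that commutes with the Hamiltonian.
\item For matter with finitely many states per site, and at any nonzero
temperature, the translation-invariant equilibrium states that obey cluster
decomposition are in bijection with the universes.
\end{itemize}

All of our statements are for lattice theories, where the path integral and the
operator algebra are well defined. The decomposition formula has the same form
at every lattice spacing, so it passes term by term to any continuum limit that
exists. The converse statements do not exclude topological operators that
emerge only in a continuum or infrared limit.

In section~\ref{sect:2d} we state~(\ref{eq:schematic}) precisely, give
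examples, and derive it. In section~\ref{sect:indec} we show that the universes
are indecomposable and obey cluster decomposition. In section~\ref{sect:higher}
we turn to higher dimensions, and answer for lattice theories a question about
three dimensions posed in \cite{sharpe14}. Two appendices collect technical
derivations.

\section{Two dimensional gauge theories} \label{sect:2d}

\subsection{Review of known decompositions}

Decomposition was introduced in \cite{summ}. For an orbifold with a
trivially-acting normal subgroup, the universes are orbifolds by stabilizers,
with discrete torsion. This was extended to orbifolds that themselves carry
discrete torsion in \cite{rsv}, and studied mathematically for \'etale gerbes,
by means of Mackey theory, in \cite{tt}. For connected gauge groups and central
$K$, see \cite{sharpe14,yuji,gksw,kors}, and see \cite{okuda,dgps} for the
Hamiltonian lattice. At the opposite extreme $K=G$, pure Yang-Mills theory
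decomposes into invertible theories, one for each irreducible representation
\cite{cj,ntu}.

The closest earlier work on the converse is \cite{rs,hmmrrv}. There it is
argued, for finite and compact gauge groups, that a Gukov-Witten operator can
be topological only if its conjugacy class acts trivially on the charged
matter. That identifies the topological members of one family of operators.
In section~\ref{sect:indec} we will classify the topological members of the
entire algebra of observables.

\subsection{Discrete theta angles on the lattice}

Let $\Sigma$ be a closed connected oriented surface, divided into polygons,
with $N_0$ vertices, $N_1$ edges, and $N_2$ faces. A gauge field assigns
$U_e \in G$ to each oriented edge, and $U_p$ denotes the holonomy around the
face $p$. Each face carries a weight
\begin{equation} \label{eq:weight}
w_p(U) \: = \: \sum_{R \in \Irr(G)} c_p(R) \, d_R \, \tr_R(U),
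\qquad \sum_R |c_p(R)| \, d_R^2 \: < \: \infty,
\end{equation}
where $d_R = \dim R$. This includes the Wilson action, and also the heat kernel
action $c_p(R) = \exp(-A_p C_2(R))$, with $A_p$ the area of $p$.

Integrating out the matter, with any gauge-invariant insertions, leaves a
gauge-invariant function $\cF$ of the $U_e$. We assume only that $\cF$ is
integrable. It need not be positive, so fermions are allowed. The unnormalized
correlation functions are
\begin{equation} \label{eq:Z}
Z_G[\cF] \: = \: \int \prod_e dU_e \, \prod_p w_p(U_p) \, \cF(U),
\end{equation}
where all Haar measures have volume one. To say that $K$ acts trivially is to
say that $\cF$ depends only upon the images of the $U_e$ in $G/K$. Wilson lines
and networks in representations of $G/K$ can be included in $\cF$.

A theta angle for a gauge group $Q$ is described by a central extension
\begin{displaymath}
1 \longrightarrow U(1) \longrightarrow \tilde{Q} \longrightarrow Q
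\longrightarrow 1 .
\end{displaymath}
We say that a representation $W$ of $\tilde{Q}$ has weight one if $z \in U(1)$
acts as multiplication by $z$. To define the theory, we let the sum
in~(\ref{eq:weight}) run over irreducible representations of weight one, and
evaluate~(\ref{eq:Z}) on arbitrary lifts $\tilde{U}_e \in \tilde{Q}$. Each edge
occurs in the face boundaries once with each orientation, so the choice of lifts
drops out. For finite $Q$ this is discrete torsion. For $Q = G/K$ with $K$
finite and central, and $\tilde{Q}$ defined by a character $\lambda$ of $K$, the
sum runs over representations of $G$ on which $K$ acts by $\lambda$. This is
the discrete theta angle of \cite{yuji,sharpe14}.

\subsection{Decomposition for normal subgroups} \label{sect:statement}

Let $K$ be a closed normal subgroup of $G$. The group $G$ acts on $\Irr(K)$ by
$(g \cdot \rho)(k) = \rho(g^{-1} k g)$. Since $\Irr(K)$ is discrete, the
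stabilizer $G_{\rho}$ is open, and so has finite index $n_{\rho}$. Let
$V_{\rho}$ be the space of $\rho$, of dimension $d_{\rho}$, and define
\begin{displaymath}
\hat{G}_{\rho} \: = \: \left\{ (g,u) \in G_{\rho} \times U(V_{\rho}) \; \big| \;
u \rho(k) u^{-1} = \rho(g k g^{-1}) \mbox{ for all } k \in K \right\} .
\end{displaymath}
By Schur's lemma, this is a central extension of $G_{\rho}$ by $U(1)$, which we
embed as $z \mapsto (1,z^{-1})$. It contains $K$ as the normal subgroup of
pairs $(k,\rho(k))$. The quotients
\begin{displaymath}
Q_{\rho} \: = \: G_{\rho}/K, \qquad \tilde{Q}_{\rho} \: = \: \hat{G}_{\rho}/K
\end{displaymath}
define a gauge group and a theta angle.

We will use the following form of the theorem of Clifford and Mackey
\cite{clifford,mackey}. The restriction to $K$ of an irreducible representation
$R$ of $G$ contains precisely the members of one orbit $[\rho]$, and we say that
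$R$ lies over $[\rho]$. The functor
\begin{equation} \label{eq:clifford}
R \: \mapsto \: W = \Hom_K(V_{\rho}, R), \qquad (g,u) \cdot f = R(g) f u^{-1},
\end{equation}
is an equivalence between representations of $G$ lying over $[\rho]$ and
weight one representations of $\tilde{Q}_{\rho}$. Its inverse is
$W \mapsto R_W = {\rm Ind}_{G_{\rho}}^G (V_{\rho} \otimes W)$. In particular,
\begin{equation} \label{eq:dim}
\dim R_W \: = \: n_{\rho} \, d_{\rho} \, d_W ,
\end{equation}
and $g \in G_{\rho}$ acts on the $\rho$-isotypic subspace $V_{\rho} \otimes W$
of $R_W$ as $u \otimes W(g,u)$.

\begin{theorem} \label{thm:decomp}
If $K$ acts trivially on the matter, then
\begin{equation} \label{eq:main}
Z_G[\cF] \: = \: \sum_{[\rho] \in \Irr(K)/G}
(n_{\rho} d_{\rho})^{\chi(\Sigma)} \, Z_{\rho}[\cF],
\end{equation}
and the sum converges absolutely. Here $Z_{\rho}$ is the $Q_{\rho}$ gauge theory
with theta angle $\tilde{Q}_{\rho}$, with coefficients $c_p(W) = c_p(R_W)$, and
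with the same matter, meaning that $\cF$ is restricted to $Q_{\rho} \subset G/K$.
\end{theorem}

For the heat kernel action, appendix~\ref{ap:rep} shows that
$C_2(R_W) = C_2(\rho) + C_2(W)$. Each universe is then again a Yang-Mills theory
with matter, multiplied by
\begin{displaymath}
(n_{\rho} d_{\rho})^{\chi(\Sigma)} \exp( - A \, C_2(\rho) ),
\end{displaymath}
where $A$ is the total area. These are an Euler counterterm and a vacuum
energy, and neither depends upon the lattice.

The theorem also covers $G$ theories which have a theta angle $\tilde{G}$ of
their own. Such a theory is a $\tilde{G}$ theory whose coefficients $c_p$ are
supported in weight one, so we may apply~(\ref{eq:main}) to $\tilde{G}$ and the
preimage of $K$.

Let us list some examples. If $K$ is finite and central, then
$n_{\rho} = d_{\rho} = 1$ and we recover~(\ref{eq:old}), together with its
refinement in \cite{sharpe14} to theories with theta angles. If $K = G$, every
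$Q_{\rho}$ is trivial, and~(\ref{eq:main}) becomes
$\sum_R d_R^{\chi(\Sigma)} \prod_p c_p(R)$, the decomposition of \cite{cj,ntu}.

Next, take $G = SU(3) \rtimes {\mathbb Z}_2$, with charge conjugation gauged, and
adjoint matter. Then $K = {\mathbb Z}_3$ is not central, and its two nontrivial
characters are exchanged. There are two universes, with different gauge groups:
\begin{displaymath}
Z( SU(3) \rtimes {\mathbb Z}_2 ) \: = \: Z( PSU(3) \rtimes {\mathbb Z}_2 )
\: + \: 2^{\chi(\Sigma)} Z( PSU(3)_{\theta = 2\pi/3} ) .
\end{displaymath}

For an example with continuous $K$, take $G = U(N)$, with matter in the
determinant representation, so that $K = SU(N)$. If $\rho$ has $N$-ality $k$,
the representations over $\rho$ carry $m + k/N$ units of the charge of the
matter, for $m \in {\mathbb Z}$. Hence
\begin{displaymath}
Z( U(N) ) \: = \: \sum_{\rho \in \Irr(SU(N))} d_{\rho}^{\chi(\Sigma)}
e^{-A C_2(\rho)} \, Z( U(1)_{\theta = 2 \pi k/N} ) ,
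\end{displaymath}
an infinite union of interacting theories.

Finally, take $G = H^N \rtimes S_N$, with matter on which only $S_N$ acts, and
$K = H^N$. An orbit is a list of multiplicities $N_r$, $r \in \Irr(H)$, with
sum $N$. The gauge group of that universe is $\prod_r S_{N_r}$. Its theta angle
vanishes, as permutations of tensor factors split the extension, and
$n_{\rho} d_{\rho} = N! \prod_r ( d_r^{N_r}/N_r! )$.

\subsection{Decomposition of correlation functions}

We now prove theorem~\ref{thm:decomp}. Expand each $w_p$ as
in~(\ref{eq:weight}). The expansion converges absolutely, so we may fix the
representation $R_p$ on each face.

For $\sigma \in \Irr(K)$, let $P_{\sigma}$ project onto the $\sigma$-isotypic
subspace of a representation $R$ of $G$. Then
\begin{equation} \label{eq:cov}
R(g) P_{\sigma} \: = \: P_{g \cdot \sigma} R(g).
\end{equation}
In each trace $\tr_{R_p}(U_p)$, insert $1 = \sum_{\sigma} P_{\sigma}$ at every
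corner of the face. An edge $e$ from $s$ to $t$ then occurs in two factors,
\begin{displaymath}
P_{\sigma} R(U_e) P_{\tau} \quad \mbox{and} \quad
P_{\tau'} R'(U_e)^{-1} P_{\sigma'},
\end{displaymath}
where $\sigma$, $\sigma'$ label the two corners adjacent to $e$ at $s$, and
$\tau$, $\tau'$ label those at $t$.

Both the measure and $\cF$ are invariant under $U_e \mapsto k U_e$ for
$k \in K$, so we may average over $k$. By Schur orthogonality for $K$, the
average vanishes unless $\sigma = \sigma'$. By~(\ref{eq:cov}), the factors
vanish unless $\sigma = U_e \cdot \tau$ and $\sigma' = U_e \cdot \tau'$, so
$\tau = \tau'$ as well. Going around a vertex $v$, we see that all of its
corners carry the same label $\sigma_v$. Labels at adjacent vertices lie in the
same orbit, and $\Sigma$ is connected, so all labels lie in a single orbit
$[\rho]$. Every $R_p$ is therefore of the form $R_{W_p}$.

There are $n_{\rho}^{N_0}$ labellings with values in $[\rho]$. Writing
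$\sigma_v = g_v \cdot \rho$, the gauge transformation
$U_e \mapsto g_s^{-1} U_e g_t$ and equation~(\ref{eq:cov}) show that each
contributes the same amount as the constant labelling $\sigma_v = \rho$. For
that labelling, the integrand vanishes unless every $U_e$ lies in $G_{\rho}$.
Passing to the normalized Haar measure of $G_{\rho}$ gives a factor of
$n_{\rho}^{-N_1}$.

Choose lifts $(U_e,u_e) \in \hat{G}_{\rho}$, with images
$\tilde{U}_e \in \tilde{Q}_{\rho}$. Using~(\ref{eq:dim}), the face $p$
contributes
\begin{displaymath}
(n_{\rho} d_{\rho}) \, \tr(u_p) \cdot c_p(R_{W_p}) \, d_{W_p} \,
\tr_{W_p}(\tilde{U}_p),
\end{displaymath}
where $u_p$ is the holonomy of the $u_e$. Average once more over
$(U_e,u_e) \mapsto (k_e U_e, \rho(k_e) u_e)$. This leaves $\tilde{U}_e$ and
$\cF$ unchanged, and on each edge it gives
\begin{displaymath}
\int_K dk \, \left( \rho(k) u \right)_{ij} \left( (\rho(k) u)^{-1} \right)_{lm}
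\: = \: \frac{1}{d_{\rho}} \, \delta_{im} \delta_{jl} .
\end{displaymath}
The Kronecker deltas identify the indices at adjacent corners, leaving one free
index per vertex. Thus $\prod_p \tr(u_p)$ averages to $d_{\rho}^{N_0 - N_1}$.

The remaining integrand is a function on $Q_{\rho}^{N_1}$, and its integral,
summed over the $W_p$, is $Z_{\rho}[\cF]$. The prefactor is
\begin{displaymath}
n_{\rho}^{N_0 - N_1} \, d_{\rho}^{N_0 - N_1} \, (n_{\rho} d_{\rho})^{N_2}
\: = \: (n_{\rho} d_{\rho})^{\chi(\Sigma)} .
\end{displaymath}
We have only regrouped an absolutely convergent series, so the theorem is proven.

The derivation also exhibits the projectors. Let $\Pi_{\rho}$, inserted in a
face $p$, delete from $w_p$ all representations not lying over $[\rho]$. Since
only configurations with all $R_p$ over one orbit contribute, this insertion
selects the $[\rho]$ term of~(\ref{eq:main}), whichever face is used.

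\section{Indecomposability of the universes} \label{sect:indec}

To show that there are no further projectors, we need the algebra of all local
observables, and so we pass to the Hamiltonian formulation.

\subsection{Review of Hamiltonian lattice gauge theories}

Consider the Kogut-Susskind theory \cite{ks} on an infinite chain. Each link
carries $L^2(G)$, and each site carries a unitary representation $M$ of $G$.
We assume that $M$ is self-conjugate and contains an invariant vector,
corresponding to the existence of antiparticles and of an empty site. From now
on, $K$ is the {\it full} kernel of $M$.

For example, a complex scalar or a Dirac fermion in a representation $V$ gives
$M = {\rm Sym}(V \oplus \overline{V})$ or $M = \wedge(V \oplus \overline{V})$,
and $K$ is the kernel of $V$. We treat fermions by a Jordan-Wigner
transformation, so the algebra below contains all of their parity-even local
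observables.

Label the links by integers, with site $x$ between links $x-1$ and $x$. By the
Peter-Weyl theorem, link $x$ carries an electric flux $R_x \in \Irr(G)$. The
interval $I = [a,b]$ consists of links $a, \ldots, b$ and sites
$a+1, \ldots, b$. The solutions of the Gauss law on $I$, with fluxes $R$ and
$R'$ at its ends, form the space
\begin{displaymath}
\cH_I(R,R') \: = \: \Hom_G( R', R \otimes M^{\otimes (b-a)} ) .
\end{displaymath}
For $I \subset J = [a',b']$ we have
\begin{equation} \label{eq:glue}
\cH_J(S,S') \: = \: \bigoplus_{R,R'} \cH_{[a',a]}(S,R) \otimes \cH_I(R,R')
\otimes \cH_{[b,b']}(R',S') .
\end{equation}

A gauge-invariant operator in $I$ preserves the two end fluxes. The algebra
$\cA_I$ of such operators therefore consists of bounded families of operators
on the blocks $\cH_I(R,R')$. Equivalently, it consists of bounded families
$(O_R)$ of $G$-invariant operators on $R \otimes M^{\otimes (b-a)}$.
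Equation~(\ref{eq:glue}) embeds $\cA_I$ in $\cA_J$, and algebras of intervals
that share at most an end link commute. Let $\cA$ be the norm closure of the
union of the $\cA_I$, and let $\tau_n$ denote translation by $n$ sites.

The Hamiltonian on an interval is
\begin{displaymath}
H_{[a,b]} \: = \: \sum_{x=a}^{b} \varepsilon(R_x) \: + \:
\sum_{x=a+1}^{b-1} h_x .
\end{displaymath}
The electric energy $\varepsilon \geq 0$ is any function with finitely many $R$
below each value, for example a positive multiple of $C_2(R)$. The term
$h_x \in \cA_{[x-1,x+1]}$ is a fixed Hermitian $G$-invariant operator $h$ on
$M \otimes M$, acting on sites $x$ and $x+1$. It includes hopping, mass, and
interaction terms. The parallel transporter is absorbed in the description of
$\cH_I$ above.

The following lemma is derived in appendix~\ref{ap:rep}. For finite groups it
describes the components of a McKay quiver, as in \cite{browne}.

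\begin{lemma} \label{lem:connect}
If $R$ and $R'$ lie over different orbits in $\Irr(K)$, then $\cH_I(R,R') = 0$.
If they lie over the same orbit, then $\cH_I(R,R') \neq 0$ for all sufficiently
long $I$.
\end{lemma}

Thus the projector $\Pi_{\rho}$ onto fluxes $R_x$ lying over $[\rho]$ is
independent of $x$, and is central. Since $K$ acts trivially on $M$, the
equivalence~(\ref{eq:clifford}) takes $R_W \otimes M^{\otimes n}$ to
$W \otimes M^{\otimes n}$, and takes $1 \otimes h$ to $1 \otimes h$. It
therefore identifies $\Pi_{\rho} \cA$, with its Hamiltonian, with the chain for
gauge group $Q_{\rho}$ and theta angle $\tilde{Q}_{\rho}$. This is the operator
form of theorem~\ref{thm:decomp}.

\subsection{Topological point operators}

A topological point operator is an observable that does not change when it is
moved. One might also look for a finer decomposition by asking only for local
operators that are conserved. We will see that both searches give the same
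answer.

For the second we need the matter to move. When $M$ is finite-dimensional, write
\begin{displaymath}
h \: = \: A_0 \otimes 1 \: + \: \sum_{\alpha \geq 1} A_{\alpha} \otimes B_{\alpha},
\end{displaymath}
where the $B_{\alpha}$ are a basis of the traceless matrices. We call $h$
nondegenerate if the $A_{\alpha}$ with $\alpha \geq 1$, together with the
identity, generate $\End(M)$. For example, consider fermions with hopping term
$c_x^{\dagger} T c_{x+1} + {\rm h.c.}$, for $T$ invertible. The span of the
$A_{\alpha}$ then contains every $c_i^{\dagger} (-)^F$ and its adjoint. These
obey canonical anticommutation relations, so $h$ is nondegenerate.

\begin{theorem} \label{thm:tpo}
For $O \in \cA$, the following are equivalent:
\begin{itemize}
\item[(a)] $\tau_1(O) = O$,
\item[(b)] $O$ commutes with all of $\cA$,
\item[(c)] $O = \sum_{[\rho]} f(\rho) \, \Pi_{\rho}$ for a bounded function $f$
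on $\Irr(K)/G$.
\end{itemize}
If $M$ is finite-dimensional, $h$ is nondegenerate, and $O \in \cA_I$ for some
$I$, then these are also equivalent to
\begin{itemize}
\item[(d)] $[H_J,O] = 0$ for all sufficiently large $J$.
\end{itemize}
\end{theorem}

We have already seen that (c) implies the other three statements. For the next
two implications, fix $\eta > 0$, and choose $I$ and $O' \in \cA_I$ with
$\| O - O' \| \leq \eta$.

Assume (a). Any local $X$ commutes with $\tau_n(O')$ for large $n$, and
$\| O - \tau_n(O') \| \leq \eta$. Hence $\| [O,X] \| \leq 2 \eta \| X \|$, and
(b) follows.

Assume (b). Then $\| u^* O' u - O' \| \leq 2 \eta$ for every unitary
$u \in \cA$. Fix an orbit $[\rho]$ and a representation $S$ over it. Let
$\xi_1 \in \cH_I(R_1,R_1')$ and $\xi_2 \in \cH_I(R_2,R_2')$ be unit vectors in
any two blocks over $[\rho]$. By lemma~\ref{lem:connect} and~(\ref{eq:glue}),
for large $J$ both extend to unit vectors
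$\zeta_i \otimes \xi_i \otimes \zeta_i'$ in the {\it single} block
$\cH_J(S,S)$. Some unitary in $\cA_J$ maps one extension to the other, so
\begin{displaymath}
\left| \langle \xi_1, O' \xi_1 \rangle - \langle \xi_2, O' \xi_2 \rangle \right|
\: \leq \: 2 \eta .
\end{displaymath}
Let $f(\rho)$ be one of these expectation values. The norm of an operator is at
most twice its numerical radius, so $O' - f(\rho)$ has norm at most $4 \eta$ on
every block over $[\rho]$. Thus $O$ is within $5 \eta$ of the closed algebra of
operators of the form (c). As $\eta$ is arbitrary, (c) follows.

Finally, assume (d), with $I = [a,b]$. Terms of the Hamiltonian outside of
$J = [a-1,b+1]$ commute with $O$. For a fixed flux $S$ on link $a-1$, we view
all remaining operators as acting on
\begin{displaymath}
S \otimes M_a \otimes \cdots \otimes M_b \otimes M_{b+1} .
\end{displaymath}
The operator $O$ acts trivially on $M_{b+1}$, and so does every term of $H_J$
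other than $h_b$ and $\varepsilon(R_{b+1})$. The latter is a function of the
total representation, and so commutes with $O$. The part of $[H_J,O]$ which is
traceless on $M_{b+1}$ is therefore
$\sum_{\alpha \geq 1} [A_{\alpha}, O] \otimes B_{\alpha}$, with $A_{\alpha}$
acting on $M_b$. By nondegeneracy, $O$ commutes with $\End(M_b)$.

If $b > a$, this says that each $O_R$ acts trivially on $M_b$, since each $R$
occurs in $S \otimes M_a$ for $S = R$. Hence $O \in \cA_{[a,b-1]}$. Repeating
the argument, we reach $b = a$, where $O = f(R_a)$ is a function of a single
flux. One more application shows that $f(R_a)$ acts on $S \otimes M_a$ as
$O'' \otimes 1$, and $O''$ is a scalar by Schur's lemma. Thus $f(R) = f(S)$
whenever $R \subset S \otimes M$. By lemma~\ref{lem:connect}, $f$ depends only
upon the orbit. This proves theorem~\ref{thm:tpo}.

For example, for $SU(N)$ with adjoint matter there are exactly $N$ universes,
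whatever the masses and couplings. For $SU(3) \rtimes {\mathbb Z}_2$ with
adjoint matter there are exactly two.

\subsection{Cluster decomposition} \label{sect:cluster}

Theorem~\ref{thm:tpo} does not by itself imply that a universe obeys cluster
decomposition, as it could have several phases. We will now show that this does
not happen at any nonzero temperature. Throughout this section $M$ is
finite-dimensional, $h$ is arbitrary, and $0 < \beta < \infty$.

For spin chains, uniqueness of the equilibrium state is a theorem of Araki
\cite{araki}, see also \cite{kishimoto}. The underlying idea, which we borrow,
is that modifying a state in a long interval costs only a bounded surface
energy, see also \cite{fp}. Those results do not apply directly here. The
algebra is not a tensor product of site algebras, the flux and its energy are
unbounded, and indeed the equilibrium state of the full theory is not unique.

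Let $\cB_I \subset \cA_I$ consist of the operators with finitely many nonzero
blocks. As $M$ is finite-dimensional, $\cB_I \subset \cB_J$ for $I \subset J$.
The closure $\cB$ of their union is an ideal in $\cA$. By a state we will mean
a state on $\cB$. It extends uniquely to $\cA$, and assigns a probability
distribution to the flux on each link. We call a state $\varphi$ {\it tight} if
for each $\eta > 0$ there is a finite set $\Phi \subset \Irr(G)$ such that
\begin{displaymath}
\varphi( R_x \not\in \Phi ) \: \leq \: \eta \quad \mbox{for all } x .
\end{displaymath}
Every translation-invariant state is tight. An equilibrium state is a KMS state,
at inverse temperature $\beta$, for the time evolution $\alpha_t$ of the
infinite chain. We construct $\alpha_t$ in appendix~\ref{ap:kms}.

\begin{theorem} \label{thm:cluster}
For each orbit $[\rho]$ there is exactly one tight equilibrium state
$\varphi_{\rho}$ with $\varphi_{\rho}(\Pi_{\rho}) = 1$. It is translation
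invariant, and
\begin{equation} \label{eq:cluster}
\lim_{n \rightarrow \pm \infty} \varphi_{\rho}( X \tau_n(Y) ) \: = \:
\varphi_{\rho}(X) \, \varphi_{\rho}(Y) \quad \mbox{for all } X, Y \in \cA .
\end{equation}
The tight equilibrium states of the full theory are precisely the mixtures
$\sum_{[\rho]} p_{\rho} \varphi_{\rho}$. Such a state obeys cluster
decomposition if and only if just one $p_{\rho}$ is nonzero.
\end{theorem}

Existence of a translation-invariant equilibrium state in each universe is
shown in appendix~\ref{ap:kms}. There we also derive the following inequality,
which says that an operation of bounded energy cost cannot turn a very rare
event into a likely one.

\begin{lemma} \label{lem:rare}
Let $\omega$ be a KMS state of a $C^*$-dynamical system. Suppose that
$\| X \| \leq 1$, that $\| \alpha_t(X) - X \| \leq c |t|$ for all $t$, and that
$0 \leq y \leq 1$ belongs to the von Neumann algebra of $\omega$. Then for every
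$s > 0$,
\begin{displaymath}
\omega( X^* y X )^{1/2} \: \leq \: e^{\beta^2/4s^2} \, \omega(y)^{1/2} \: + \: s c .
\end{displaymath}
\end{lemma}

For $X \in \cB_I$ we may take $c = \| [H_J,X] \|$, for any large $J$. This is
finite, because only finitely many finite-dimensional blocks are involved.

Fix an orbit $[\rho]$ and a representation $S$ over it. Let $e_{ab}$ project
onto $R_a = R_b = S$. The proof has three steps.

\paragraph{Pinning the flux.}
First, we claim that for any tight equilibrium state $\varphi$ in this universe,
there is a $\delta > 0$ such that
\begin{equation} \label{eq:pin}
\varphi( e_{ab} ) \: \geq \: \delta \quad
\mbox{whenever $b-a$ is sufficiently large.}
\end{equation}
Choose a finite set $\Phi$ of representations over $[\rho]$ with
$\varphi(R_x \not\in \Phi) \leq 1/8$ for all $x$. By lemma~\ref{lem:connect},
there is an $\ell$ such that for all $R, R' \in \Phi$, the block
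$\cH_{[-\ell,\ell]}(R,R')$ contains a unit vector $\zeta_{RR'}$ with $R_0 = S$.
Form the operators $| \zeta_{RR'} \rangle \langle \xi |$, where $\xi$ runs over
an orthonormal basis of that block, and $R, R'$ run over $\Phi$. Call them
$v_1, \ldots, v_N$. Then $\sum_i v_i^* v_i$ projects onto
$R_{-\ell}, R_{\ell} \in \Phi$.

For $b - a > 2 \ell$, put $X_{ij} = \tau_a(v_i) \tau_b(v_j)$. The sum
$\sum_{ij} \varphi(X_{ij}^* X_{ij})$ is the probability that four given fluxes
lie in $\Phi$, which is at least $1/2$. Hence one of these operators, $X$,
obeys $\varphi(X^* X) \geq 1/(2N^2)$. It also obeys $e_{ab} X = X$, and its
constant $c$ is at most twice the largest constant of the $v_i$, independently
of $a$ and $b$. Lemma~\ref{lem:rare} gives
\begin{displaymath}
(2N^2)^{-1/2} \: \leq \: e^{\beta^2/4s^2} \, \varphi(e_{ab})^{1/2} \: + \: s c .
\end{displaymath}
Taking $s$ small, we obtain~(\ref{eq:pin}).

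\paragraph{Exchanging two states.}
Next, let $\varphi$ and $\psi$ be tight equilibrium states in this universe. We
claim that local measurements cannot distinguish them with certainty.
Precisely, there is an $\eta > 0$ for which no $y \in \cB_I$, in any interval
$I$, obeys
\begin{equation} \label{eq:separate}
0 \leq y \leq 1, \qquad \varphi(y) \leq \eta, \qquad \psi(1-y) \leq \eta .
\end{equation}
Suppose that $y$ obeys~(\ref{eq:separate}). Enlarge $I = [a,b]$ so
that~(\ref{eq:pin}) holds for both states, with a common $\delta$. The product
$\omega = \varphi \otimes \psi$ is a KMS state for two decoupled copies of the
chain. Let $X \in \cB_I \otimes \cB_I$ exchange the factors of
$\cH_I(S,S) \otimes \cH_I(S,S)$, and vanish on all other blocks.

The operator $X$ commutes with $H_I \otimes 1 + 1 \otimes H_I$. The only other
terms of the doubled Hamiltonian that can fail to commute with it are the two
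copies each of $h_a$ and $h_b$. Therefore we may take $c = 8 \| h \|$,
{\it independently of the length of $I$}. Since $y$ commutes with $e_{ab}$,
\begin{displaymath}
\omega( X^* (y \otimes 1) X ) \: = \: \varphi(e_{ab}) \, \psi(e_{ab} \, y)
\: \geq \: \delta (\delta - \eta)
\end{displaymath}
for $\eta < \delta$, whereas $\omega(y \otimes 1) \leq \eta$.
Lemma~\ref{lem:rare} gives
\begin{displaymath}
\sqrt{ \delta (\delta - \eta) } \: \leq \: e^{\beta^2/4s^2} \sqrt{\eta}
\: + \: 8 s \| h \| .
\end{displaymath}
Choose $s$ so that the last term is at most $\delta/2$. The inequality then
fails for small $\eta$, which proves the claim.

\paragraph{Uniqueness and clustering.}
Let $\varphi$ be a tight equilibrium state in this universe, with GNS
representation $\pi$. We use two standard facts
\cite[Prop.~5.3.29, Thm.~5.3.30]{br}. For a nonzero central projection $z$ of
$\pi(\cB)''$, the state $\varphi_z = \varphi(z \, \cdot \,)/\varphi(z)$ is KMS.
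A KMS state for which $\pi(\cB)''$ has trivial center is an extreme point of
the set of KMS states.

Suppose there were a central projection $z \neq 0,1$. The states $\varphi_z$ and
$\varphi_{1-z}$ are bounded by multiples of $\varphi$, so they are tight and lie
in the same universe. By the Kaplansky density theorem, $1-z$ is a strong limit
of local operators $0 \leq y \leq 1$. These obey~(\ref{eq:separate}) for the
pair $\varphi_z$, $\varphi_{1-z}$ with arbitrarily small $\eta$, a
contradiction. Hence the center is trivial, and $\varphi$ is extreme.

If $\varphi$ and $\psi$ are two such states, the same conclusion applies to
$(\varphi + \psi)/2$, and so $\varphi = \psi$. The unique state
$\varphi_{\rho}$ must then be the translation-invariant one constructed in
appendix~\ref{ap:kms}.

For $Y \in \cA$, any weak limit point of $\pi(\tau_n(Y))$ lies in $\pi(\cB)''$
and commutes with all local operators. It is therefore a scalar, and by
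translation invariance that scalar is $\varphi_{\rho}(Y)$. This
gives~(\ref{eq:cluster}).

Finally, in any state the central projections $\pi(\Pi_{\rho})$ sum to the
identity. A tight equilibrium state is thus a mixture of the $\varphi_{\rho}$,
with $p_{\rho} = \varphi(\Pi_{\rho})$. Conversely, every such mixture is a
translation-invariant KMS state. Clustering for $X = Y = \Pi_{\rho}$ requires
$p_{\rho} = p_{\rho}^2$. This proves theorem~\ref{thm:cluster}.

The restriction to nonzero temperature is necessary. Adding a neutral
ferromagnetic Ising spin to each site leaves $K$ unchanged, but doubles the
ground states of every universe.

\section{Higher dimensional theories} \label{sect:higher}

In \cite{sharpe14} it was asked whether a trivially-acting finite group makes a
three-dimensional theory decompose. One now expects that it does not, as the
resulting one-form symmetry is not generated by point operators. The known
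higher-dimensional decompositions instead involve restrictions on instantons
\cite{tu} or trivially-acting higher-form gauge symmetries \cite{prsv}. The
method of the last section turns this expectation into a proof.

Consider the spatial lattice ${\mathbb Z}^D$, with $D \geq 2$, with $L^2(G)$ on
links, and with the Gauss law as the only constraint. We take the matter to be
bosonic, with $M$ as before and of any dimension.

Let $\Lambda$ be a finite connected set of sites, and let ${\bf R} = (R_e)$ be
the fluxes on the links leaving it. Fixing the gauge along a spanning tree, the
space of physical states in $\Lambda$ is
\begin{equation} \label{eq:block}
\cH_{\Lambda}({\bf R}) \: \cong \: \Big( \bigotimes_e R_e \otimes
M^{\otimes |\Lambda|} \otimes L^{\otimes m} \Big)^G .
\end{equation}
Here $m$ is the number of independent loops in $\Lambda$, and $L$ is $L^2(G)$
with the conjugation action. For a box $\Lambda$ in the interior of a box
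$\Lambda'$, the analogue of~(\ref{eq:glue}) is
\begin{displaymath}
\cH_{\Lambda'}({\bf R}') \: = \: \bigoplus_{\bf R} \cH_{\Lambda}({\bf R}) \otimes
\cH_{\Lambda' - \Lambda}( \overline{\bf R}, {\bf R}' ) .
\end{displaymath}
We define $\cA$ from bounded families of operators on these blocks, as before.

\begin{theorem}
For $D \geq 2$ and any $G$ and $M$, every translation-invariant or central
element of $\cA$ is a multiple of the identity.
\end{theorem}

The representation $M \otimes L$ is self-conjugate and contains an invariant
vector. Its kernel is $C = K \cap Z(G)$, where $Z(G)$ is the center. If
$\cH_{\Lambda}({\bf R}) \neq 0$, then by~(\ref{eq:block}) $\bigotimes_e R_e$
contains an irreducible representation of $G/C$. By appendix~\ref{ap:rep}, that
representation occurs in $(M \otimes L)^{\otimes n}$ for large $n$.

Now, for $D \geq 2$ the shell $\Lambda' - \Lambda$ is {\it connected}, and it
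has as many sites and loops as we wish. Applying~(\ref{eq:block}) to the shell,
we find $\cH_{\Lambda' - \Lambda}( \overline{\bf R}, {\bf 1} ) \neq 0$ for large
$\Lambda'$, where ${\bf 1}$ denotes trivial flux on every outer link. Thus any
two nonzero blocks of $\Lambda$ extend into the single block
$\cH_{\Lambda'}({\bf 1})$. The proof that (a) implies (b) and (b) implies (c) in
theorem~\ref{thm:tpo} now applies with a single orbit, and gives the result.

For $D=1$ the shell has two components, so flux that leaves an interval on one
side cannot be routed back to the other. This is the origin of decomposition in
two dimensions.

\section{Conclusions}

In this paper we have found the complete decomposition of two-dimensional
lattice gauge theories with compact gauge group. The universes are indexed by
orbits of irreducible representations of the kernel of the matter, and each is
a gauge theory with an explicit gauge group, theta angle, and counterterms.
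There are no other topological point operators. For matter with finitely many
states per site, at nonzero temperature, decomposition is the only source of
long-range order in translation-invariant equilibrium states. In higher
dimensions, a trivially-acting subgroup gives no topological point operators.

Several problems remain. We have not obtained a rate of convergence
in~(\ref{eq:cluster}), which we expect to be exponential. It would also be
useful to extend theorem~\ref{thm:cluster} to scalar fields with
infinite-dimensional site spaces, and to give conditions under which no
additional topological point operators emerge in the continuum limit.

\appendix

\section{Miscellaneous representation theory relations} \label{ap:rep}

First, we derive the relation between Casimirs used in
section~\ref{sect:statement}. Fix a $G$-invariant inner product on
${\mathfrak g}$, and write ${\mathfrak g} = {\mathfrak k} \oplus {\mathfrak q}$,
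with ${\mathfrak q}$ orthogonal to the Lie algebra ${\mathfrak k}$ of $K$. For
$k \in K$ and $X \in {\mathfrak q}$, the difference ${\rm Ad}_k X - X$ lies in
${\mathfrak q}$ by invariance. It also lies in ${\mathfrak k}$, because $k$ is
trivial in $G/K$, and so it vanishes. Thus $(\exp X, 1) \in \hat{G}_{\rho}$, and
${\mathfrak q}$ acts on $V_{\rho} \otimes W$ through $W$ alone. Since
${\mathfrak k}$ acts through $V_{\rho}$ alone, we have
$C_2(R_W) = C_2(\rho) + C_2(W)$, where the last term is the Casimir of this
action of ${\mathfrak q}$.

Next, let $N$ be a self-conjugate unitary representation of $G$ with an
invariant vector, and with kernel $C$. We recall why every irreducible
representation of $G/C$ occurs in $N^{\otimes n}$ for all large $n$. The matrix
elements of the irreducible constituents of the tensor powers span an algebra
of functions on $G/C$. It contains the constants, is closed under conjugation,
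and separates points, so it is dense by the Stone-Weierstrass theorem. The
matrix elements of a missing representation would be orthogonal to it, so none
is missing. The invariant vector gives
$N^{\otimes n} \subset N^{\otimes (n+1)}$.

Lemma~\ref{lem:connect} follows. If $R' \subset R \otimes M^{\otimes n}$, then
$R$ and $R'$ share a constituent on restriction to $K$, and so lie over the same
orbit. Conversely, if they lie over the same orbit, then
$\Hom_K(R,R') \subset \overline{R} \otimes R'$ is a nonzero representation of
$G/K$. It shares a constituent with $M^{\otimes n}$ for all large $n$, and so
$R' \subset R \otimes M^{\otimes n}$.

\section{Miscellaneous facts about equilibrium states} \label{ap:kms}

In this appendix we supply the ingredients used in section~\ref{sect:cluster}.
General results from \cite{br} are applied to $\cB$ with a unit adjoined.

First, we construct the time evolution, by the standard argument of
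\cite[Thm.~6.2.4]{br}. (See \cite{gr} for the dynamics of gauge theories on
infinite lattices.) Let $\alpha^J_t(X) = e^{itH_J} X e^{-itH_J}$. In the
interaction picture for the electric energy, $h_x$ becomes
$e^{it\varepsilon(R_x)} h_x e^{-it\varepsilon(R_x)}$, which still lies in
$\cA_{[x-1,x+1]}$ and has the same norm. For $X \in \cB_{[a,b]}$, each
commutator in the Dyson series enlarges the interval by at most two links. The
$n$th term is therefore independent of $J$ for large $J$, and is bounded for
all $J$ by
\begin{displaymath}
\| X \| \, \frac{ (2 \| h \| |t|)^n }{ n! } \prod_{k=0}^{n-1} (b - a + 1 + 2k) .
\end{displaymath}
This is summable for $4 \| h \| |t| < 1$. Since the $\alpha^J_t$ are isometric
one-parameter groups, it follows that $\alpha^J_t(X)$ converges in norm for all
$X \in \cB$, uniformly for bounded $t$. The limit $\alpha_t$ commutes with
translations. For local $X$ and large $J$, the bound
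$\| \alpha^J_t(X) - X \| \leq |t| \, \| [H_J,X] \|$ passes to the limit, and so
$\alpha_t$ is strongly continuous. The same applies to two copies of the chain.

Next, we prove lemma~\ref{lem:rare}, using the standard Gaussian smearing
\begin{displaymath}
X_s \: = \: \frac{1}{s \sqrt{\pi}} \int dt \, e^{-t^2/s^2} \alpha_t(X) .
\end{displaymath}
We have $\| X_s - X \| \leq s c$. Shifting the argument of the Gaussian shows
that $X_s$ is entire analytic, and that
$\| \alpha_{i\beta/2}(X_s^*) \| \leq e^{\beta^2/4s^2}$. The GNS vector $\Omega$
of a KMS state is cyclic and separating, and its modular group is
$\alpha_{-\beta t}$ \cite[Cor.~5.3.9, Thm.~5.3.10]{br}. If ${\cal J}$ is the
modular conjugation and $\Delta$ the modular operator, then
\begin{displaymath}
X_s \Omega \: = \: {\cal J} \Delta^{1/2} X_s^* \Omega \: = \: Y \Omega,
\qquad Y \: = \: {\cal J} \alpha_{i\beta/2}(X_s^*) {\cal J} .
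\end{displaymath}
The operator $Y$ lies in the commutant, and so commutes with $y^{1/2}$. Hence
\begin{displaymath}
\| y^{1/2} X \Omega \| \: \leq \: \| Y y^{1/2} \Omega \| + s c
\: \leq \: e^{\beta^2/4s^2} \omega(y)^{1/2} + s c ,
\end{displaymath}
which is the lemma.

Finally, we construct a translation-invariant equilibrium state in each
universe. Take $S$ over $[\rho]$ and $J = [-n,n]$. Let $\gamma_n$ be the Gibbs
state of $H_J$ on $\cH_J(S,S)$, extended to the whole chain by leaving the other
sites empty. This block has dimension at most $(\dim M)^{2n}$, and it contains
the state with all sites empty and all fluxes equal to $S$. Comparing free
energies with that state gives
\begin{displaymath}
\frac{1}{2n+1} \sum_{x \in J} \gamma_n( \varepsilon(R_x) ) \: \leq \:
E \: \equiv \: \varepsilon(S) + 2 \| h \| + \beta^{-1} \log \dim M .
\end{displaymath}
Let $\varphi_n$ be the average of $\gamma_n \circ \tau_x$ over
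$|x| \leq n - \sqrt{n}$. For large $n$ we have
$\varphi_n(\varepsilon(R_0)) \leq 2E$. Only finitely many $R$ lie below any
given energy, so by Markov's inequality no probability escapes to infinite
flux. Any weak-$*$ limit point $\varphi$ is therefore a state on $\cB$. It is
translation invariant, and $\varphi(\Pi_{\rho}) = 1$.

By \cite[Prop.~5.3.12]{br}, the KMS condition is equivalent to
\begin{displaymath}
\int dt \, f(t) \, \varphi( X \alpha_t(Y) ) \: = \:
\int dt \, f(t + i \beta) \, \varphi( \alpha_t(Y) X )
\end{displaymath}
for all $f$ whose Fourier transform is smooth and compactly supported. For
local $X$, $Y$ and large $n$, each $\gamma_n \circ \tau_x$ in the average obeys
this identity with $\alpha_t$ replaced by $\alpha_t^{J-x}$. Every interval $J-x$
contains $[-\sqrt{n},\sqrt{n}]$, so $\alpha^{J-x}_t(Y) \rightarrow \alpha_t(Y)$
uniformly in $x$ and in bounded $t$. By dominated convergence the identity
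holds for $\varphi$, which is therefore an equilibrium state.

\begin{thebibliography}{99}

\addcontentsline{toc}{section}{References}

\bibitem{sharpe14} E. Sharpe, ``Decomposition in diverse dimensions,''
{\tt arXiv:1404.3986}.

\bibitem{summ} S. Hellerman, A. Henriques, T. Pantev, E. Sharpe, M. Ando,
``Cluster decomposition, T-duality, and gerby CFT's,''
Adv. Theor. Math. Phys. {\bf 11} (2007) 751-818, {\tt hep-th/0606034}.

\bibitem{interfaces} P. Banerjee, Y. Gai, A. Perez-Lona, D. Robbins, S. Roy,
E. Sharpe, with an appendix by X. Yu, ``Topological interfaces between universes
and generalized families of 2d QFTs,'' {\tt arXiv:2610.38680}.

\bibitem{ads} E. Sharpe, ``Examples of AdS duals to decomposition,''
{\tt arXiv:2612.23125}.

\bibitem{rsv} D. Robbins, E. Sharpe, T. Vandermeulen, ``A generalization of
decomposition in orbifolds,'' {\tt arXiv:2101.11619}.

\bibitem{tt} X. Tang, H.-H. Tseng, ``Duality theorems of \'etale gerbes on
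orbifolds,'' Adv. Math. {\bf 250} (2014) 496-569, {\tt arXiv:1004.1376}.

\bibitem{yuji} Y. Tachikawa, ``On the 6d origin of discrete additional data of
4d gauge theories,'' {\tt arXiv:1309.0697}.

\bibitem{gksw} D. Gaiotto, A. Kapustin, N. Seiberg, B. Willett, ``Generalized
global symmetries,'' {\tt arXiv:1412.5148}.

\bibitem{kors} Z. Komargodski, K. Ohmori, K. Roumpedakis, S. Seifnashri,
``Symmetries and strings of adjoint QCD$_2$,'' {\tt arXiv:2008.07567}.

\bibitem{okuda} T. Okuda, ``Schwinger model on an interval: analytic results and
DMRG,'' {\tt arXiv:2210.00297}.

\bibitem{dgps} R. Dempsey, A.-M. Gl\"uck, S. Pufu, B. S{\o}gaard, ``Vacuum
structure of gapped QCD$_2$ theories from the infinite Hamiltonian lattice,''
{\tt arXiv:2601.16262}.

\bibitem{cj} A. Cherman, T. Jacobson, ``Lifetimes of near eternal false vacua,''
{\tt arXiv:2012.10555}.

\bibitem{ntu} M. Nguyen, Y. Tanizaki, M. \"Unsal, ``Noninvertible 1-form
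symmetry and Casimir scaling in 2d Yang-Mills theory,'' {\tt arXiv:2104.01824}.

\bibitem{rs} T. Rudelius, S.-H. Shao, ``Topological operators and completeness
of spectrum in discrete gauge theories,'' {\tt arXiv:2006.10052}.

\bibitem{hmmrrv} B. Heidenreich, J. McNamara, M. Montero, M. Reece, T. Rudelius,
I. Valenzuela, ``Non-invertible global symmetries and completeness of the
spectrum,'' {\tt arXiv:2104.07036}.

\bibitem{clifford} A. H. Clifford, ``Representations induced in an invariant
subgroup,'' Ann. Math. {\bf 38} (1937) 533-550.

\bibitem{mackey} G. Mackey, ``Unitary representations of group extensions I,''
Acta Math. {\bf 99} (1958) 265-311.

\bibitem{ks} J. Kogut, L. Susskind, ``Hamiltonian formulation of Wilson's
lattice gauge theories,'' Phys. Rev. {\bf D11} (1975) 395-408.

\bibitem{browne} H. Browne, ``Connectivity properties of McKay quivers,''
Bull. Aust. Math. Soc. {\bf 103} (2021) 182-194.

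\bibitem{araki} H. Araki, ``On uniqueness of KMS states of one-dimensional
quantum lattice systems,'' Comm. Math. Phys. {\bf 44} (1975) 1-7.

\bibitem{kishimoto} A. Kishimoto, ``On uniqueness of KMS states of
one-dimensional quantum lattice systems,'' Comm. Math. Phys. {\bf 47} (1976)
167-170.

\bibitem{fp} J. Fr\"ohlich, C. Pfister, ``On the absence of spontaneous symmetry
breaking and of crystalline ordering in two-dimensional systems,''
Comm. Math. Phys. {\bf 81} (1981) 277-298.

\bibitem{br} O. Bratteli, D. Robinson, {\it Operator algebras and quantum
statistical mechanics 2}, second edition, Springer, Berlin, 1997.

\bibitem{tu} Y. Tanizaki, M. \"Unsal, ``Modified instanton sum in QCD and
higher-groups,'' {\tt arXiv:1912.01033}.

\bibitem{prsv} T. Pantev, D. Robbins, E. Sharpe, T. Vandermeulen, ``Orbifolds by
2-groups and decomposition,'' {\tt arXiv:2204.13708}.

\bibitem{gr} H. Grundling, G. Rudolph, ``Dynamics for QCD on an infinite
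lattice,'' Comm. Math. Phys. {\bf 349} (2017) 1163-1202.

\end{thebibliography}
\end{document}
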